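\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bk}{{\Bbbk}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\OO}{{\mathscr{O}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\Van}{{\mathsf{V}}}

\title{Koszulity of Lie algebras of vector fields in a linear range}
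\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_1(n)$ be the Lie algebra of vector fields in $n$ variables with trivial $1$-jet at the origin. We prove that $H^q(L_1(n))$ is concentrated in weight $q$ if $n\geqslant 5q/4$, and that it is not if $n\leqslant q$. This removes the dependence on the weight from the stability theorem of Fuchs. It determines the cohomology of $L_1(n)$, and that of the Lie algebra of all formal vector fields with coefficients in arbitrary tensor fields, in all degrees up to $4n/5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we compute the cohomology of the Lie algebra $L_1(n)$ in a range of degrees which grows linearly with $n$. We fix our conventions first, and then describe the results.

\subsection{Notations and conventions}
Throughout, $\bk$ is a field of characteristic $0$. Homology commutes with field extensions, so in the proofs we take $\bk$ to be algebraically closed.

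Let $V$ be a vector space of dimension $n\geqslant 1$, with basis $\partial_1,\ldots,\partial_n$ and dual basis $x_1,\ldots,x_n$. Put
\[
\g_d=\Sym^{d+1}(V^*)\otimes V,\qquad L_1(n)=\bigoplus_{d\geqslant 1}\g_d .
\]
Thus $L_1(n)$ consists of the polynomial vector fields which vanish to second order at the origin. Elements of $\g_d$ have \emph{weight} $d$.

We write $(C_*,\partial)$ for Chevalley--Eilenberg chains and $H_*$ for homology. The coefficients are trivial unless they are displayed, and a subscript $w$ denotes the part of weight $w$. Cochains are always taken in the graded dual, so that $H^q(L_1(n))_w$ is dual to $H_q(L_1(n))_w$. This gives the continuous cohomology of the corresponding Lie algebra of formal vector fields.

There are no chains of degree $q$ and weight less than $q$. We say that $H^q(L_1(n))$ is \emph{pure} if it is concentrated in weight $q$. Purity in all degrees up to $q$ means that the minimal free resolution of $\bk$ over the enveloping algebra is linear up to the $q$-th step.

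We denote by $S_\lambda$ the Schur functor of a partition $\lambda$. A representation of $\GL(V)$ is \emph{polynomial} if it is a sum of representations $S_\lambda(V^*)$.

\subsection{A stable range independent of the weight}
The cohomology of $L_1(1)$ was computed by Goncharova \cite{Gon}: in degree $q\geqslant1$ it has one class in each of the weights $(3q^2\pm q)/2$. The corresponding problem in several variables is open. Its interest comes from the fact that $H^*(L_1(n))$ governs the cohomology of vector fields with tensor coefficients; see \cite[Chapter 2]{Fuks}.

The following is our main theorem.

\begin{theorem}\label{main-1}
If $n\geqslant 5q/4$, then $H^q(L_1(n))$ is pure.
\end{theorem}

The next theorem limits any possible improvement.

\begin{theorem}\label{main-2}
If $n\leqslant q$, then $H^q(L_1(n))$ is not pure. In particular, for $q\leqslant 4$, the space $H^q(L_1(n))$ is pure if and only if $n>q$.
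\end{theorem}

The closest earlier result is the stability theorem of Fuchs \cite{Fuchs}, which we shall use. It says that, for fixed $q$ and fixed $w\neq q$, one has $H^q(L_1(n))_w=0$ for all sufficiently large $n$. Dotsenko \cite{Dot} reproved it and extended the stable computation to derivations of free algebras over an arbitrary operad. In these results the bound on $n$ grows with $w$, so they do not determine the whole space $H^q(L_1(n))$ for any given $n$. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved Gelfand's conjecture that this space is finite dimensional.

Degrees $1$ and $2$ correspond to generators and relations, and there we claim nothing new; see \cite{FF} and \cite{LP}. For $q\geqslant 3$, we know of no earlier range of purity which is independent of the weight. Note that $C_q(L_1(n))$ contains $S_{(2^q)}(V^*)\otimes\Lambda^qV$, whose decomposition is stable only for $n\geqslant 2q$. Theorem \ref{main-1} therefore reaches well beyond the stable range of the chains.

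\begin{remark}
We expect that purity holds exactly when $n>q$. We do not prove this: the cases $q<n<5q/4$, which occur only for $q\geqslant 5$, remain open.
\end{remark}

\subsection{The cohomology in the stable range}
Let $J\subset\Lambda^2\g_1^*$ be the image of the dual of the bracket $\Lambda^2\g_1\to\g_2$, and let $\mathsf{A}=\Lambda(\g_1^*)/(J)$.

\begin{theorem}\label{main-3}
Let $q\leqslant 4n/5$. Then $H^q(L_1(n))\cong\mathsf{A}^q$, and its dimension is the coefficient of $t^q$ in
\[
(-1)^q\prod_{d\geqslant 1}(1-t^d)^{\,n\binom{n+d}{d+1}} .
\]
\end{theorem}

For example, $\dim H^3(L_1(4))=6820$ and $\dim H^4(L_1(5))=770670$.

Let $W_n$ be the Lie algebra of all formal vector fields. For a finite dimensional rational representation $F$ of $\GL(V)$, let $\mathscr{T}_F$ be the $W_n$-module of formal tensor fields with fibre $F$.

\begin{theorem}\label{main-4}
For every $F$ and every $q\leqslant 4n/5$, one has
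\begin{align*}
H^q(W_n,\gl_n;\mathscr{T}_F)&\cong(\mathsf{A}^q\otimes F)^{\GL(V)},\\
H^q(W_n;\mathscr{T}_F)&\cong\bigoplus_{i+j=q}H^i(\gl_n)\otimes(\mathsf{A}^j\otimes F)^{\GL(V)}.
\end{align*}
\end{theorem}

There is no restriction here on the number of indices of the tensors.

\subsection{Degenerate pairings}
We prove Theorem \ref{main-1} by an induction in which a few variables are split off at each step. To make the induction close, we allow the pairing between the variables and the derivations to be degenerate. The rank of the pairing then takes the place of $n$; see Theorem \ref{general}.

The inductive step has three parts. We first reduce to cycles whose coefficients do not involve $x_n$. Those in which $\partial_n$ does not occur either are controlled by invariant theory and the theorem of Fuchs. The others are expressed as products of an explicit cycle in a few variables with a cycle of smaller weight, and we show that these products are boundaries.

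The first reduction uses the Borel--Weil--Bott theorem in the manner of the geometric technique of Kempf, Lascoux and Weyman \cite{Weyman}. The second part is the invariant-theoretic method of Gelfand and Fuchs \cite{Fuks}. The third part uses the Harrison complex of a polynomial ring.

\subsection{Structure of the paper}
Section \ref{pairs} introduces the Lie algebras attached to a pairing and treats the polynomial constituents of the homology. Section \ref{reduction} contains three lemmas which lower the rank. In Section \ref{harrison}, we construct the explicit cycles. Theorem \ref{main-1} is proved in Section \ref{vanishing}, and the remaining theorems in Section \ref{applications}.

\section{Vector fields attached to a pairing}\label{pairs}

In this section, we set up the statement which will be proved by induction.

\subsection{Pairs}
A \emph{pair} $(U,R)$ consists of two finite dimensional vector spaces and a bilinear form $\langle\,,\rangle:R\times U\to\bk$. Its \emph{rank} is the rank of the form. A pair is determined up to isomorphism by $\dim U$, $\dim R$ and its rank. For a subspace of $U$ or of $R$, the symbol $\perp$ denotes its annihilator in the other space.

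Let $\m$ be the augmentation ideal of $\Sym(U)$. Each $v\in R$ acts on $\Sym(U)$ as the derivation extending $\langle v,-\rangle$. Define the Lie algebra
\[
L(U,R)=\m^2\otimes R,\qquad [fv,gv']=f\,v(g)\,v'-g\,v'(f)\,v .
\]
It acts on $\m$ by derivations. We give $\Sym^{d+1}(U)\otimes R$ the weight $d$. Thus $L(V^*,V)=L_1(n)$.

Subspaces $U'\subset U$ and $R'\subset R$ give a subalgebra $L(U',R')$. The subalgebras $L(A,B)$ and $L(B^\perp,A^\perp)$ commute with each other. For chains $c,c'$ of two commuting subalgebras, one has
\begin{equation}\label{leibniz}
\partial(c\wedge c')=\partial c\wedge c'\pm c\wedge\partial c'.
\end{equation}

\begin{notation}
We write $\Van(q,r,w)$ for the assertion that $H_q(L(U,R))_w=0$ for every pair of rank $r$. It is trivially true if $q<0$, or if $q=0<w$.
\end{notation}

\subsection{Admissible triples}

\begin{definition}
A triple $(q,r,w)$ of non-negative integers is \emph{admissible} if
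\[
\bigl(w\geqslant q+1\ \text{ and }\ 4r\geqslant 5q\bigr)\qquad\text{or}\qquad\bigl(w\geqslant q+2\ \text{ and }\ 4r\geqslant 5q-1\bigr).
\]
\end{definition}

Admissibility is preserved when $r$ increases.

\begin{lemma}\label{numerics}
Let $(q,r,w)$ be admissible, with $q\geqslant 1$. Then:
\begin{enumerate}
\item $r\geqslant q+1$, unless $q=r=1$ and $w\geqslant 3$.
\item $(j,r-1,w)$ is admissible for $0\leqslant j<q$.
\item $(q-k,r-k,w-k)$ is admissible for $1\leqslant k\leqslant q$.
\item If $w\geqslant q+2$, then $(q-1,r-1,w-2)$ is admissible.
\item Let $2\leqslant k\leqslant q-1$. If $k\geqslant 3$ or $w=q+1$, then $(q-k-1,r-k-2,w-k)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Write $4r\geqslant 5q-\epsilon$, where $\epsilon=0$ if $w=q+1$ and $\epsilon=1$ otherwise. For $k\geqslant 1$ one has $4(r-k)\geqslant 5(q-k)$, which gives (2), (3) and (4).

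In (5), one has $r-k-2\geqslant 0$ by (1), the weight exceeds the degree by at least $2$, and
\[
4(r-k-2)\geqslant 5(q-k-1)+k-3-\epsilon\geqslant 5(q-k-1)-1 .\qedhere
\]
\end{proof}

\subsection{Polynomial constituents}

\begin{proposition}\label{polynomial}
If $n>q$ and $w>q$, then $H_q(L_1(n))_w$ has no polynomial irreducible constituent.
\end{proposition}

\begin{proof}
A polynomial constituent of weight $w$ embeds in $(V^*)^{\otimes w}$. It is therefore enough to show that the complex
\[
I^p(V)=\Hom_{\GL(V)}\bigl(C_p(L_1(n))_w,(V^*)^{\otimes w}\bigr)
\]
is exact at $p=q$.

Evaluate an element of $I^p(V)$ on the vector fields $u_i^{d_i}v_i$, for $1\leqslant i\leqslant p$, and on vectors $t_1,\ldots,t_w\in V$. This identifies $I^p(V)$ with a space of invariant polynomials in $u_i\in V^*$ and $v_j,t_l\in V$. The space is cut out by conditions of degree and skew-symmetry which do not depend on $n$.

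By the first fundamental theorem of invariant theory, the invariants are polynomials in $\langle v_j,u_i\rangle$ and $\langle t_l,u_i\rangle$. If $p\leqslant n$, these functions are algebraically independent, since they take arbitrary values when the $u_i$ are linearly independent. Hence the restriction $I^p(V\oplus\bk)\to I^p(V)$, which is a map of complexes, is bijective for $p\leqslant n$.

As $q+1\leqslant n$, the cohomology in degree $q$ does not change when $n$ increases. It is zero for large $n$ by the theorem of Fuchs \cite{Fuchs}.
\end{proof}

\section{Reduction of the rank}\label{reduction}

Each result of this section compares the homology attached to a pair with the homology attached to smaller pairs.

\subsection{Families of complexes}
For a complex $\C$ of vector bundles on a variety, we denote its fibre at a closed point $x$ by $\C_x$, and its hypercohomology by $\HH^*$.

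\begin{lemma}\label{family}
Let $X$ be a smooth variety. Let $X_1\subset X$ be closed of codimension at least $e$, possibly empty, and put $X^\circ=X\setminus X_1$. Let $\C$ be a bounded complex of vector bundles on $X$. Suppose that:
\begin{itemize}
\item[(a)] for $x\in X^\circ$, each $\dim H^j(\C_x)$ is independent of $x$, and is zero for $j<q$;
\item[(b)] for $x\in X_1$, one has $H^j(\C_x)=0$ for $j\leqslant q-e$.
\end{itemize}
Then the map $\HH^q(X,\C)\to\prod_{x\in X^\circ}H^q(\C_x)$ is injective.
\end{lemma}

\begin{proof}
Near a point of $X_1$, condition (b) shows that $\C$ is homotopy equivalent to a complex of free modules in degrees greater than $q-e$. The local cohomology sheaves of $\OO_X$ along $X_1$ vanish in degrees less than $e$; see \cite{Har}. Hence those of $\C$ vanish in degrees at most $q$, and $\HH^q(X,\C)\to\HH^q(X^\circ,\C)$ is injective.

By (a), the differentials have constant rank on $X^\circ$. So the cohomology sheaves are locally free there, with fibres $H^j(\C_x)$, and they are zero for $j<q$. Thus $\HH^q(X^\circ,\C)$ is the space of sections of a vector bundle with fibres $H^q(\C_x)$.
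\end{proof}

\subsection{Restriction to hyperplanes}
Let $(U,R)$ be a pair of rank $r$, and let $Y=R^\perp\subset U$. If $Y\neq0$, call a hyperplane $U'\subset U$ \emph{special} if it contains $Y$, and \emph{generic} otherwise. The pair $(U',R)$ has rank $r-1$ in the first case and rank $r$ in the second. If $Y=0$, call every hyperplane generic; the pair $(U',R)$ then has rank $r-1$.

\begin{lemma}\label{hyperplane}
Let $q<\dim U$. Suppose that:
\begin{itemize}
\item[(a)] $H_j(L(U',R))_w=0$ for generic $U'$ and $j<q$;
\item[(b)] $H_j(L(U',R))_w=0$ for special $U'$ and $j\leqslant q-\dim Y$.
\end{itemize}
Then $H_q(L(U,R))_w$ is spanned by the images of $H_q(L(U',R))_w$ for generic $U'$. The same statement holds with the roles of $U$ and $R$ exchanged.
\end{lemma}

\begin{proof}
Let $X$ be the projective space of hyperplanes in $U$, with tautological bundle $\mathscr{U}$. The complexes $C^*(L(U',R))_w$ are the fibres of a bounded complex $\C$ of vector bundles on $X$.

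As a functor of $U$, the space $C_p(L(U,R))_w$ is a direct summand of a sum of products of $p$ symmetric powers. By Pieri's rule, it is a sum of Schur functors with at most $p$ rows. By the Borel--Weil--Bott theorem \cite[Chapter 4]{Weyman}, the bundle $S_\mu(\mathscr{U}^*)$ has no higher cohomology, and its space of sections is $S_\mu(U^*)$ if $\mu$ has fewer than $\dim U$ rows.

Hence $\HH^*(X,\C)$ is the cohomology of $\Gamma(X,\C)$, and the restriction $C^p(L(U,R))_w\to\Gamma(X,\C^p)$ is bijective for $p\leqslant q$. It follows that $H^q(L(U,R))_w$ injects into $\HH^q(X,\C)$.

If $Y\neq0$, the special hyperplanes form a linear subspace of codimension $\dim Y$. The pairs $(U',R)$ with $U'$ generic are all isomorphic. The assertion now follows from Lemma \ref{family} by duality.

The proof for $R$ is the same, because $C_p(L(U,R))_w$ is a polynomial functor of degree $p$ in $R$.
\end{proof}

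\subsection{Coefficients in Schur functors}
Define the \emph{reduced weight} on the tensor powers of $\m$ by giving $\Sym^j(U)\subset\m$ the reduced weight $j-1$. Together with the weight on $L(U,R)$, this grades the chains with coefficients in $S_\lambda(\m)$.

\begin{lemma}\label{schur}
Let $(U,R)$ be a pair of rank $r$, and let $\lambda$ have exactly $\ell\geqslant 1$ rows. Suppose that $0\leqslant p\leqslant r-\ell$, and that $\Van(j,r-\ell,d)$ holds for all $j<p$. Then the part of reduced weight $d$ in $H_p(L(U,R);S_\lambda(\m))$ is spanned by the classes $\omega\otimes s$, where:
\begin{itemize}
\item $A\subset U$ is a subspace of dimension $\ell$ with $A\cap R^\perp=0$;
\item $s\in S_\lambda(A)$;
\item $\omega$ is a cycle in $C_p(L(U,A^\perp))_d$.
\end{itemize}
\end{lemma}

Note that $(U,A^\perp)$ has rank $r-\ell$, and that $L(U,A^\perp)$ annihilates $A$.

\begin{proof}
Put $L=L(U,R)$ and $E=\bk^\ell$. Consider the $L$-module
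\[
M=\Sym(\m\otimes E)=\bigoplus_\mu S_\mu(\m)\otimes S_\mu(E).
\]
As a vector space, $M=\Sym(U\otimes E)\otimes M_+$, where $M_+=\Sym(\m^2\otimes E)$. Let $X=U\otimes E$, whose points are the tuples $a=(a_1,\ldots,a_\ell)$ in $U$. Evaluation on $\exp(a)$ identifies the graded dual of $\Sym(U\otimes E)$ with $\OO(X)$.

For $\xi\in L$ and $g\in M_+$, one has
\begin{equation}\label{action}
\xi\bigl(\exp(a)\,g\bigr)=\exp(a)\bigl(\xi(a)\,g+\xi(g)\bigr),
\end{equation}
where $\xi(a)=(\xi(a_1),\ldots,\xi(a_\ell))\in\m^2\otimes E$. So the graded dual of the part of reduced weight $d$ in $C_*(L;M)$ is a bounded complex $\C$ of finitely generated free $\OO(X)$-modules. Its fibre at $a$ is dual to $C_*(L;M_a)_d$, where $M_a=\exp(a)M_+$.

Let $X^\circ$ be the set of tuples which are linearly independent modulo $R^\perp$. Its complement has codimension $r-\ell+1>p$. Take $a\in X^\circ$, let $A$ be the span of the $a_i$, and put $L_a=L(U,A^\perp)$. Then $L_a$ annihilates $\exp(a)$, and we get a map
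\[
\mathrm{Ind}_{L_a}^{L}\bk\longrightarrow M_a,\qquad 1\longmapsto\exp(a).
\]
Use the Poincar\'e--Birkhoff--Witt filtration on the source, and the filtration by symmetric degree on the target. By \eqref{action}, the associated graded map is the symmetric algebra of
\[
L/L_a\longrightarrow\m^2\otimes E,\qquad\xi\longmapsto\xi(a).
\]
This is bijective, since $R/A^\perp\cong A^*$. By Shapiro's lemma, $\omega\mapsto\omega\otimes\exp(a)$ is an isomorphism $H_*(L_a)_d\to H_*(L;M_a)_d$.

Lemma \ref{family} now applies in degree $p$; its condition (b) is empty. It shows that a class in $H^p(\C)$ is zero if it vanishes on all the cycles $\omega\otimes\exp(a)$. The component of $\exp(a)$ in $S_\lambda(\m)\otimes S_\lambda(E)$ lies in $S_\lambda(A)\otimes S_\lambda(E)$, and $S_\lambda(E)\neq0$. The lemma follows.
\end{proof}

\subsection{A degeneration}
Let $W$ be a vector space of dimension $m\geqslant 2$. Let $y\in W^*$ and $z\in W$ be nonzero, with $\langle z,y\rangle=0$. Choose $v\in W$ with $\langle v,y\rangle=1$, and put
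\[
z_t=z+tv,\qquad L_t=L(z_t^\perp,y^\perp)\subset L(W^*,W).
\]
The pair $(z_t^\perp,y^\perp)$ has rank $m-1$ for $t\neq0$, and rank $m-2$ for $t=0$. The complexes $C^*(L_t)_d$ are the fibres of a complex $\C$ of finitely generated free $\bk[t]$-modules.

\begin{lemma}\label{line}
If $\Van(p,m-1,d)$, $\Van(p-1,m-1,d)$ and $\Van(p-1,m-2,d)$ hold, then $H^p(\C)=0$.
\end{lemma}

\begin{proof}
For $c\in\bk$, consider the long exact sequence given by multiplication by $t-c$. It shows that the kernel of $t-c$ on $H^p(\C)$ is a quotient of $H^{p-1}(L_c)_d=0$. Hence $H^p(\C)$ is free. Its fibre at $t=1$ injects into $H^p(L_1)_d=0$.
\end{proof}

\section{The Harrison resolution}\label{harrison}

\emph{In this section, $(U,R)$ is a pair and $N=L(U,R)$.}

\subsection{The total complex}
For a vector space $B$, let $\Harr^j(B)$ be the quotient of $B^{\otimes j}$ by the signed shuffle products of nonempty words. We write its elements as $[b_1|\cdots|b_j]$. The bar differential
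\[
\delta[f_1|\cdots|f_j]=\sum_{i=1}^{j-1}(-1)^{i-1}[f_1|\cdots|f_if_{i+1}|\cdots|f_j]
\]
makes $\Harr^*(\m)$ into a complex.

In characteristic $0$, the homology of this complex is $\m/\m^2$, concentrated in length $j=1$. This is the vanishing of the higher Harrison homology of a polynomial ring; see \cite{Barr} or \cite[Sections 4.2 and 4.5]{Loday}. So we have an exact sequence of $N$-modules
\begin{equation}\label{resolution}
\cdots\longrightarrow\Harr^3(\m)\longrightarrow\Harr^2(\m)\longrightarrow\m^2\longrightarrow 0 .
\end{equation}

Let $T$ be the total complex with
\[
T_q=\bigoplus_{k\geqslant 1}C_{q-k}\bigl(N;\Harr^{k+1}(\m)\bigr).
\]
By \eqref{resolution}, there is a quasi-isomorphism $\varepsilon:T_q\to C_{q-1}(N;\m^2)$. We grade both sides by the reduced weight, increased by $k$ on the $k$-th summand of $T$ and left unchanged on $C_*(N;\m^2)$. The maps $\delta$ and $\varepsilon$ preserve this grading, which we call the weight.

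The summands with index at most $k$ form a subcomplex of $T$. The \emph{leading term} of an element of $T$ is its nonzero component of largest index.

\subsection{The hook part}
The functor $\Harr^{k+1}$ is a sum of Schur functors $S_\lambda$ with $|\lambda|=k+1$. For $k\geqslant 1$, the partition $(1^{k+1})$ does not occur, because a skew-symmetric tensor is a shuffle product. Thus every $\lambda$ which occurs has at most $k$ rows, and only $(2,1^{k-1})$ can have exactly $k$ rows. We call the isotypic component of $(2,1^{k-1})$ the \emph{hook part}.

For $a,a_1,\ldots,a_k$ and $S=\{i_1<\cdots<i_j\}$, put
\[
[a|a_S]=\sum_{\sigma\in\mathfrak{S}_j}\sgn(\sigma)\,[a|a_{i_{\sigma(1)}}|\cdots|a_{i_{\sigma(j)}}].
\]

\begin{lemma}\label{hook}
Let $a_1,\ldots,a_k$ be a basis of $A$. The hook part of $\Harr^{k+1}(A)$ is spanned by the elements $[a|a_{\{1,\ldots,k\}}]$ with $a\in A$.
\end{lemma}

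\begin{proof}
Let $e_j(a)$ be the tensor which has $a$ in position $j+1$ and is the skew-symmetrization of $a_1,\ldots,a_k$ in the other positions. By Pieri's rule and Schur--Weyl duality, these tensors span the isotypic component of $(2,1^{k-1})$ in $A^{\otimes(k+1)}$.

For $0\leqslant j<k$, take the shuffle product of $[a_1]$ with $[a_2|\cdots|a_{j+1}|a|a_{j+2}|\cdots|a_k]$, and skew-symmetrize in the $a_i$. The $j+1$ terms with $a_1$ before $a$ give equal contributions, and so do the other $k-j$ terms. Hence $(j+1)e_{j+1}(a)\pm(k-j)e_j(a)=0$ in $\Harr^{k+1}(A)$. So each $e_j(a)$ is a multiple of $e_0(a)$.
\end{proof}

\subsection{Explicit cycles}

\begin{lemma}\label{euler}
Let $a_1,\ldots,a_k\in U$ and $b_1,\ldots,b_k\in R$ satisfy $\langle b_i,a_j\rangle=\delta_{ij}$. Let $A$ and $B$ be their spans, and put $\xi_i=a_i\sum_ja_jb_j$. The $\xi_i$ commute.

For each $a\in A$, there is a cycle $\kappa\in T_k$ of weight $k$, involving only $L(A,B)$ and $\Sym(A)$, with leading term $[a|a_{\{1,\ldots,k\}}]$ and with
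\[
\varepsilon(\kappa)=\pm\sum_{l=1}^k(-1)^{k-l}\,\xi_1\wedge\cdots\widehat{\xi_l}\cdots\wedge\xi_k\otimes aa_l .
\]
\end{lemma}

\begin{proof}
The field $\sum_j a_jb_j$ is the Euler field of $A$. So the $\xi_i$ commute, and $\xi_i(a')=a_ia'$ for all $a'\in A$. For $1\leqslant j\leqslant k$, put
\[
\kappa_j=\sum_{|S|=j}\sgn(S^c,S)\;\xi_{S^c}\otimes[a|a_S].
\]
Here $\xi_{S^c}$ is the wedge product, in increasing order, over the complement of $S$, and $\sgn$ is the sign of the concatenation.

In $\partial\kappa_j$ and in $\delta\kappa_{j+1}$, the terms containing a product $a_ia_l$ of two of the skew-symmetrized letters cancel in pairs. Up to an overall sign, what remains in each case is
\[
\sum\sgn(S',i,S)\;\xi_{S'}\otimes[aa_i|a_S],
\]
summed over the decompositions $\{1,\ldots,k\}=S'\sqcup\{i\}\sqcup S$ with $|S|=j$. Also $\partial\kappa_k=0$. Hence $\kappa=\kappa_k\pm\kappa_{k-1}\pm\cdots\pm\kappa_1$ is a cycle for suitable signs, and $\varepsilon(\kappa)=\pm\delta\kappa_1$.
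\end{proof}

For $k=2$, one derivation is enough.

\begin{lemma}\label{eta}
Let $A\subset U$ have dimension $2$. Let $y\in A$ be nonzero, and let $u\in R$ satisfy $A\cap u^\perp=\bk y$. For each $x\in A$ with $\langle u,x\rangle=1$, there is a cycle $\kappa_x\in T_2$ of weight $2$, involving only $L(A,\bk u)$ and $\Sym(A)$, with
\[
\varepsilon(\kappa_x)=xyu\otimes x^2-2x^2u\otimes xy .
\]
As $x$ varies, the leading terms of the $\kappa_x$ span the hook part of $\Harr^3(A)$.
\end{lemma}

\begin{proof}
In $\Harr^2(\m)=\Sym^2(\m)$, one has
\[
(xyu)\cdot[x|x]-2(x^2u)\cdot[x|y]=2[xy|x]-2[x^2|y]=-2\,\delta[x|x|y].
\]
So $\kappa_x=xyu\otimes[x|x]-2x^2u\otimes[x|y]\pm2[x|x|y]$ is a cycle for a suitable sign.

The word $[x|y|x]$ is the shuffle product of $[x]$ and $[x|y]$. Thus $[x|x|y]=[x|x|y]-[x|y|x]$, which is the element of Lemma \ref{hook} for $a=a_1=x$ and $a_2=y$. The element $x\wedge y$ does not depend on the choice of $x$, and the allowed vectors $x$ span $A$. The last assertion follows from Lemma \ref{hook}.
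\end{proof}

\section{The vanishing theorem}\label{vanishing}

Theorem \ref{main-1} is the nondegenerate case of the following result.

\begin{theorem}\label{general}
The assertion $\Van(q,r,w)$ holds for every admissible triple.
\end{theorem}

\subsection{Cycles containing a given derivation}
\emph{In this subsection, $(q,n,w)$ is admissible with $1\leqslant q<n$, and Theorem \ref{general} is assumed in all weights less than $w$.}

Let $L=L(V^*,V)$. Put $z=\partial_n$ and $U=z^\perp$, and let $V'$ be the span of $\partial_1,\ldots,\partial_{n-1}$. The pair $(U,V)$ has rank $n-1$. Put $N=L(U,V)$, and let $\m$ be the augmentation ideal of $\Sym(U)$.

The subspace $\m^2z$ is an abelian ideal of $N$, isomorphic to $\m^2$ as an $N$-module, and $N=L(U,V')\ltimes\m^2z$. Hence
\begin{equation}\label{zdegree}
H_q(N)=\bigoplus_{i\geqslant0}H_{q-i}\bigl(L(U,V');\Lambda^i(\m^2z)\bigr).
\end{equation}
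We call $i$ the \emph{$z$-degree}.

\begin{proposition}\label{positive}
Every class in $H_q(N)_w$ of positive $z$-degree maps to zero in $H_q(L)$.
\end{proposition}

\begin{proof}
The map $\Lambda^{i-1}(\m^2)\otimes\m^2\to\Lambda^i(\m^2)$ is a split surjection of $L(U,V')$-modules. So the chain map
\[
\mu:C_{*-1}(N;\m^2)\longrightarrow C_*(N),\qquad c\otimes f\longmapsto c\wedge fz,
\]
induces a surjection onto the part of \eqref{zdegree} of positive $z$-degree. Let $T$ be the complex of Section \ref{harrison} for the pair $(U,V)$. We must show that $\mu\varepsilon$ maps every cycle in $T_q$ of weight $w$ to a boundary of $C_*(L)$. Call a cycle \emph{null} if it has this property.

Fix $k$ with $1\leqslant k\leqslant q$, and put $p=q-k$ and $d=w-k$. By induction on the index of the leading term, it suffices to prove the following.

\medskip
\emph{Claim}: The part $E_k$ of weight $w$ in $H_p(N;\Harr^{k+1}(\m))$ is spanned by leading terms of null cycles.
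\medskip

By Lemma \ref{numerics}(3), the triple $(p,n-k,d)$ is admissible. By Lemma \ref{numerics}(2) and the inductive hypothesis, we have
\begin{equation}\label{known}
\begin{cases}
\Van(j,r,d)&\text{for }j\leqslant p\text{ and }r\geqslant n-k,\\
\Van(j,n-k-1,d)&\text{for }j\leqslant p-1,\\
\Van(j,n-k-2,d)&\text{for }j\leqslant p-2.
\end{cases}
\end{equation}

Let $S_\lambda$ occur in $\Harr^{k+1}$, and let $\ell\leqslant k$ be the number of rows of $\lambda$. Since $q<n$, we have $p\leqslant n-1-\ell$. By \eqref{known}, Lemma \ref{schur} applies. If $\ell<k$, the pair $(U,A^\perp)$ in that lemma has rank at least $n-k$, so $\lambda$ contributes nothing.

Therefore $E_k$ is spanned by classes $\omega\otimes s$, where $A\subset U$ has dimension $k$, the element $s$ lies in the hook part of $\Harr^{k+1}(A)$, and $\omega$ is a cycle in $C_p(L(U,A^\perp))_d$. The pair $(U,A^\perp)$ has rank $n-k-1\geqslant p$, and its radical in $U$ is $A$. We may assume that $p\geqslant 1$, since otherwise $\omega=0$. There are three cases.

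\medskip
\emph{Case 1: $k=1$.} Here $A=\bk y$, and we may take $s=[y|y]$. Then $\omega\otimes s$ is itself a cycle of $T$, and its image under $\mu\varepsilon$ is $\omega\wedge y^2z$.

Let $P$ be any cocycle in $C^q(L)_w$. Form the family $L_t$ of Lemma \ref{line} with $W=V$, so that $\omega$ is a cycle of $L_0=L(U,y^\perp)$. The field $y^2z_t$ commutes with $L_t$. By \eqref{leibniz}, the formula $c\mapsto P(c\wedge y^2z_t)$ defines a cocycle of degree $p$ in the complex $\C$ of that lemma.

By \eqref{known} and Lemma \ref{line}, this cocycle is a coboundary. Setting $t=0$ gives $P(\omega\wedge y^2z)=0$. As $P$ is arbitrary, $\omega\otimes s$ is null.

\medskip
\emph{Case 2: $k\geqslant 3$, or $k=2$ and $w=q+1$.} By Lemma \ref{numerics}(5), we can add $\Van(p-1,n-k-2,d)$ to the list \eqref{known}. Apply Lemma \ref{hyperplane} $k$ times, starting from the pair $(U,A^\perp)$. Each application keeps the rank $n-k-1$ and lowers the dimension of the radical by one. The hypotheses hold: the first space of the pair has dimension greater than $n-k-1\geqslant p$, and the required vanishing is in our list.

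We may thus assume that $\omega$ is a cycle of $L(U',A^\perp)$, where $U=U'\oplus A$. Let $B$ be a complement to $\bk z$ in $(U')^\perp\subset V$. The pairing between $B$ and $A$ is perfect. By Lemma \ref{hook}, we may take $s$ to be the leading term of a cycle $\kappa$ of Lemma \ref{euler}, for some $a\in A$.

The algebra $L(U',A^\perp)$ commutes with $L(A,B)$ and annihilates $A$. So $\omega\wedge\kappa$ is a cycle of $T$ with leading term $\omega\otimes s$.

Consider the linear vector field $az\in\gl(V)$. It commutes with $L(U',A^\perp)$, and $[az,\xi_l]=-aa_lz$. Hence
\[
\mu\varepsilon(\omega\wedge\kappa)=\pm\,(az)\cdot(\omega\wedge\xi_1\wedge\cdots\wedge\xi_k).
\]
The pair $(B^\perp,A^\perp)$ has rank $n-k$ and contains $(U',A^\perp)$. By \eqref{known}, $\omega$ is a boundary in $C_*(L(B^\perp,A^\perp))$. By \eqref{leibniz}, $\omega\wedge\xi_1\wedge\cdots\wedge\xi_k$ is a boundary in $C_*(L)$. Since $\gl(V)$ acts by chain maps, $\omega\wedge\kappa$ is null.

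\medskip
\emph{Case 3: $k=2$ and $w\geqslant q+2$.} The radical $A$ has dimension $2$, so \eqref{known} allows one application of Lemma \ref{hyperplane} to $(U,A^\perp)$. We may thus assume that $\omega$ is a cycle of $L(U',A^\perp)$, where $U'\subset U$ is a hyperplane and $U'\cap A=\bk y$ is a line. Choose $u\in V$ with $U'=U\cap u^\perp$.

By Lemma \ref{eta}, we may take $s$ to be the leading term of some $\kappa_x$. As in Case 2, $\omega\wedge\kappa_x$ is a cycle of $T$ with leading term $\omega\otimes s$.

Put $W=x^\perp\subset V$. Then $V=\bk u\oplus W$, and we identify $W^*$ with $u^\perp$. We have $z\in W$ and $y\in W^*$. Form the family $L_t\subset L(W^*,W)$ of Lemma \ref{line}, so that $L_0=L(U',A^\perp)$. Put
\[
\eta_t=xyu\wedge x^2z_t-2\,x^2u\wedge xyz_t .
\]
Then $\mu\varepsilon(\omega\wedge\kappa_x)=\pm\omega\wedge\eta_0$. The four fields in $\eta_t$ lie in $L(A,\bk u+\bk z_t)$, which commutes with $L_t$. Since
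\[
[xyu,x^2z_t]=2x^2yz_t-tx^3u,\qquad[x^2u,xyz_t]=x^2yz_t,
\]
we have $\partial\eta_t=\pm t\,x^3u$.

Let $P$ be any cocycle in $C^q(L)_w$. The field $x^3u$ commutes with $L(W^*,W)$. So $Q(c)=P(c\wedge x^3u)$ is a cocycle of $L(W^*,W)$, of degree $q-1$ and weight $w-2$. By Lemma \ref{numerics}(4) and the inductive hypothesis, $Q$ is the coboundary of a cochain $Q'$.

By \eqref{leibniz}, for a suitable sign the formula
\[
c\longmapsto P(c\wedge\eta_t)\pm t\,Q'(c)
\]
defines a cocycle of degree $p$ in the complex $\C$ of Lemma \ref{line}. By \eqref{known}, that lemma applies with $m=n-1$, so the cocycle is a coboundary. Setting $t=0$ gives $P(\omega\wedge\eta_0)=0$. Hence $\omega\wedge\kappa_x$ is null.

\medskip
This proves the claim, and with it the proposition.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{general}]
We use induction on $w$, then on $r$, and then on $\dim U+\dim R$, treating all $q$ at once. Let $(U,R)$ have rank $r$, and let $(q,r,w)$ be admissible. We may assume that $q\geqslant 1$. Then $r\geqslant q$ by Lemma \ref{numerics}(1).

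Suppose first that $R^\perp\neq0$. Then $\dim U>r\geqslant q$. For a generic hyperplane $U'$, the pair $(U',R)$ has rank $r$, and its homology of weight $w$ vanishes in degrees at most $q$ by induction. For a special hyperplane, it vanishes in degrees less than $q$, by Lemma \ref{numerics}(2) and induction. So $H_q(L(U,R))_w=0$ by Lemma \ref{hyperplane}. The same argument applies if $U^\perp\neq0$.

It remains to treat $L=L(V^*,V)$, with $n=r$. If $q=n=1$, then $w\geqslant 3$, and the result holds because $L_1(1)$ is generated by $x_1^2\partial_1$ and $x_1^3\partial_1$. Otherwise $q<n$, and we use the notation of the previous subsection.

By Lemma \ref{numerics}(2) and induction, $\Van(j,n-1,w)$ holds for $j<q$. By Lemma \ref{hyperplane}, the $\GL(V)$-module $H=H_q(L)_w$ is generated by the image of $H_q(N)_w$. By Proposition \ref{positive}, this image equals the image $H_0$ of the summand of $z$-degree $0$ in \eqref{zdegree}.

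The linear field $x_n\partial_n$ annihilates $H_0$. For $i<n$, the field $x_i\partial_n$ normalizes $N$ and raises the $z$-degree by one. So it also annihilates $H_0$, again by Proposition \ref{positive}.

Now consider an irreducible quotient of $H$, with highest weight $\beta_1\geqslant\cdots\geqslant\beta_n$, where $x_i$ has the $i$-th standard weight. The image of $H_0$ in this quotient is nonzero. On the vectors killed by all $x_i\partial_n$ with $i<n$, the field $x_n\partial_n$ acts by $\beta_n$. Hence $\beta_n=0$, and the quotient is polynomial. This contradicts Proposition \ref{polynomial}, as $H$ is semisimple. Therefore $H=0$.
\end{proof}

\section{Failure of purity and applications}\label{applications}

\subsection{Classes of large weight}
The cycles below are of the same kind as the cycles of Garland and Lepowsky \cite{GL} for the positive part of a loop algebra. We check directly that they are nonzero in $H_*(L_1(n))$.

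\begin{proposition}\label{lower}
For $n\geqslant 2$ and $q\geqslant 1$, the space $H_q(L_1(n))$ is nonzero in weight
\[
\sum_{i=1}^q\left\lceil\frac{i}{n-1}\right\rceil .
\]
\end{proposition}

\begin{proof}
Order the fields $\xi_{a,j}=x_1^a\partial_j$, for $a\geqslant 2$ and $2\leqslant j\leqslant n$, first by $a$ and then by $j$. Let $c$ be the wedge product of the first $q$ of them. It has the stated weight, and it is a cycle because the fields commute. We show that the monomial $c$ does not occur in the boundary of any monomial chain.

Suppose that it does. Then this chain is obtained from $c$ by replacing a factor $\xi_{a,j}$ with $\xi\wedge\xi'$, where $\xi,\xi'$ are monomial fields and $\xi_{a,j}$ occurs in $[\xi,\xi']$.

Grade the fields by giving $x_1$ degree $0$ and the other variables degree $1$. Every monomial field has degree at least $-1$, with equality exactly for the fields $\xi_{b,i}$. The degrees of $\xi$ and $\xi'$ add up to $-1$, so one of them is some $\xi_{b,i}$. Comparing weights gives $b<a$. But then $\xi_{b,i}$ is already one of the other factors of $c$, and the chain is zero.
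\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
For $2\leqslant n\leqslant q$, the weight in Proposition \ref{lower} is greater than $q$. For $n=1$, use Goncharova's theorem \cite{Gon}. If $q\leqslant 4$ and $n>q$, then $n\geqslant 5q/4$, and Theorem \ref{main-1} applies.
\end{proof}

\subsection{The cohomology algebra and tensor coefficients}

\begin{proof}[Proof of Theorem \ref{main-3}]
In weight $q$, the cochain complex ends with
\[
\g_2^*\otimes\Lambda^{q-2}\g_1^*\longrightarrow\Lambda^q\g_1^*\longrightarrow0 .
\]
So $H^q(L_1(n))_q=\mathsf{A}^q$. By Theorem \ref{main-1}, this is all of $H^q(L_1(n))$.

The same theorem shows that the cohomology of weight $q$ vanishes in degrees less than $q$. Hence $(-1)^q\dim\mathsf{A}^q$ is the Euler characteristic in weight $q$. This is the coefficient of $t^q$ in $\prod_{d\geqslant1}(1-t^d)^{\dim\g_d}$, and $\dim\g_d=n\binom{n+d}{d+1}$.
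\end{proof}

\begin{proof}[Proof of Theorem \ref{main-4}]
The module $\mathscr{T}_F$ is coinduced from the subalgebra of formal vector fields vanishing at the origin. That subalgebra is the semidirect product of $\gl_n$ with the completion of $L_1(n)$. Shapiro's lemma and the Hochschild--Serre theorem give, in all degrees,
\begin{align*}
H^*(W_n,\gl_n;\mathscr{T}_F)&\cong\bigl(H^*(L_1(n))\otimes F\bigr)^{\GL(V)},\\
H^*(W_n;\mathscr{T}_F)&\cong H^*(\gl_n)\otimes H^*(W_n,\gl_n;\mathscr{T}_F);
\end{align*}
see \cite[Chapter 2]{Fuks}. Now apply Theorem \ref{main-3}.
\end{proof}

\end{document}
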